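\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\L{\Lambda}
\def\l{\lambda}

\begin{document}

\title[Sharp bounds for sampling]{Sharp bounds for sampling of signals with arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best sampling bound for the Paley--Wiener space $PW_S$ that can be
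guaranteed for a sequence of integers of given density, in terms of the measure
of $S$. For every measurable $S$ it is achieved by a sequence of uniform
density. We also show that for the worst spectra the optimal condition number of
an exponential frame of density $(1+d)|S|$ has order $d^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

For a set $S\subset\R$ of finite positive measure, let $PW_S$ be the subspace of
$L^2(\R)$ formed by the functions
\[
f(x)=\int_S F(\xi)e^{ix\xi}\,d\xi,\qquad F\in L^2(S).
\]
We write $|S|$ for the Lebesgue measure of $S$ divided by $2\pi$. A number $A>0$
is a \emph{sampling bound} of a sequence $\L\subset\R$ if
\begin{equation}\label{samp}
A\|f\|^2\le\sum_{\l\in\L}|f(\l)|^2\qquad\forall f\in PW_S .
\end{equation}
The lower and upper densities of $\L$ are
\[
D^-(\L)=\lim_{r\to\infty}\inf_{x}\frac{|\L\cap[x,x+r]|}{r},\qquad
D^+(\L)=\lim_{r\to\infty}\sup_{x}\frac{|\L\cap[x,x+r]|}{r}.
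\]
When they agree, their common value is the uniform density $D(\L)$.

We are mainly concerned with the case $S\subset[0,2\pi]$, $\L\subset\Z$. By
Landau's theorem \cite{La}, inequality \eqref{samp} then forces
$D^-(\L)\ge|S|$. For $S=[0,2\pi/m]$ and $\L=m\Z$ both the density and the
sampling bound equal $|S|$. Nitzan, Olevskii and Ulanovskii \cite{NOU1} showed
that every spectrum comes within constant factors of this example: for each
$d>0$ there is a sequence of density less than $(1+d)|S|$ with $A=C(d)|S|$.
Their proof uses the theorem of Batson, Spielman and Srivastava \cite{BSS}, and
gives $C(d)$ of order $d^2$ for small $d$. The density is uniform when $S$ is
compact. For measurable $S$ they obtained only an asymptotic density, and left
the question of uniform density open.

Later work, based on the solution of the Kadison--Singer problem \cite{MSS2},
added upper bounds and allowed unbounded spectra \cite{NOU2,Bo}. Closest to us
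are the results of Bownik and van Velthoven. For compact $S$ they found frames
of uniform density at most $(1+d)|S|$ with bounds of order $d^2|S|$ and
$d^{-4}|S|$, see \cite{BV1}. For all sets of finite measure they found frames
with $D^+(\L)\le(1+d)|S|$, see \cite{BV2}. In the negative direction, some
spectra have no frame of density exactly $|S|$, by the results of Kozma, Nitzan
and Olevskii \cite{KNO} and of Enstad and van Velthoven \cite{EV}. To our
knowledge, even the true order of $C(d)$ as $d\to0$ has not been determined.

Here we find the best sampling bound exactly, for all measures and densities.
Set
\[
a(\alpha,\beta):=\Big(\sqrt{\beta(1-\alpha)}-\sqrt{\alpha(1-\beta)}\Big)^2 .
\]

\begin{theorem}\label{T1}
Let $S\subset[0,2\pi]$ be a measurable set and let $0<|S|<\beta<1$. There exists
$\L\subset\Z$ of uniform density $D(\L)=\beta$ such that
\[
a(|S|,\beta)\,\|f\|^2\le\sum_{\l\in\L}|f(\l)|^2\qquad\forall f\in PW_S .
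\]
\end{theorem}

In fact, the sequence we construct has bounded discrepancy: the difference
$|\L\cap[x,x+r]|-\beta r$ is bounded in $x$ and $r$.

The bound cannot be improved for any value of the parameters, even if one
restricts the spectra and gives up all regularity of $\L$.

\begin{theorem}\label{T2}
Let $0<\alpha<\beta<1$ and $\eps>0$. There exists a finite union of intervals
$S\subset[0,2\pi]$, $|S|=\alpha$, such that no sequence $\L\subset\Z$ with
$D^-(\L)\le\beta$ satisfies \eqref{samp} with $A=a(\alpha,\beta)+\eps$.
\end{theorem}

If $\alpha=\sin^2\theta_1$ and $\beta=\sin^2\theta_2$, where
$0<\theta_1<\theta_2\le\pi/2$, then $a(\alpha,\beta)=\sin^2(\theta_2-\theta_1)$.
Hence
\begin{equation}\label{strict}
a(\alpha,\beta)>(\sqrt\beta-\sqrt\alpha)^2,\qquad 0<\alpha<\beta\le1 .
\end{equation}
Also, $a(\alpha,(1+d)\alpha)/\alpha\to(\sqrt{1+d}-1)^2$ as $\alpha\to0$. So the
two theorems identify the constant in \cite{NOU1}.

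\begin{coro}
Fix $d>0$. For every measurable $S\subset[0,2\pi]$ with $0<(1+d)|S|\le1$ there
exists $\L\subset\Z$ with $D(\L)<(1+d)|S|$ such that
\[
(\sqrt{1+d}-1)^2\,|S|\,\|f\|^2\le\sum_{\l\in\L}|f(\l)|^2\qquad\forall f\in PW_S .
\]
This is false with any larger constant in place of $(\sqrt{1+d}-1)^2$.
\end{coro}

The number $a(\alpha,\beta)$ is the lower edge of Wachter's law \cite{W}, which
describes the squared singular values of random submatrices of the Fourier
matrix \cite{Fa}. It also appears in the restricted invertibility theorem of
Marcus, Spielman and Srivastava \cite[Theorem 5.1]{MSS3}; see also \cite{Ra}.
Inserting that theorem into the argument of \cite{NOU1} gives Theorem~\ref{T1}
for compact $S$, up to an arbitrarily small loss. What is new in
Theorem~\ref{T1} is the uniform density for measurable spectra and the absence
of any loss. Theorem~\ref{T2} may be viewed as an analogue of the Alon--Boppana
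bound for graphs \cite{Ni}. The spectrum in it is explicit: it is built from the
residues that are not invertible modulo a product of many large primes.

Section 2 contains a selection result, which leads to Theorem~\ref{T1} in
Section 3. Theorem~\ref{T2} is proved in Section 4. In Section 5 we show that
every $S\subset\R$ of finite measure has a frame of uniform density $(1+d)|S|$
whose bounds have ratio $O(d^{-2})$ as $d\to0$, compared with $O(d^{-6})$ in
\cite{BV1}. We also show that this order is sharp among all real sequences.
Section 6 treats Riesz sequences and lists what remains open.

We identify $[0,2\pi)$ with the circle $\T$. For a finite set, $|\cdot|$ is the
number of its elements. All projections are orthogonal, and $P_E$ is the
coordinate projection onto $l^2(E)$. If $F$ is a projection and $FXF$ is
invertible on the range of $F$, then $X_F^{-1}$ denotes its inverse, extended by
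zero. We shall use the block inversion formula: if $FXF\ge\kappa F$ with
$\kappa>0$, and $F=F_1+F_2$ is a sum of two projections, then
\begin{equation}\label{block}
X_{F_1}^{-1}=Y-Y\,Y_{F_2}^{-1}\,Y,\qquad\text{where } Y=X_F^{-1}.
\end{equation}

\section{Restricted invertibility in blocks}

To get a uniform density we prescribe the number of points in each block of a
partition. Selections of this kind were studied by Bownik and Londner \cite{BL}
and by Chen and Liu \cite{CL}, with bounds that apply away from the critical
density. The following version costs only one extra point per block.

\begin{prop}\label{P1}
Let a finite or countable set $X$ be partitioned into finite blocks $X_b$. Let
$H$ be a bounded self-adjoint operator on $l^2(X)$, let $t$ be larger than the
maximum of its spectrum, and let $\Delta>0$. Assume that the integers $k_b$
satisfy
\begin{equation}\label{cond}
1+\Delta\tr\big(P_{X_b}(t-H)^{-1}\big)\le k_b\le|X_b| .
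\end{equation}
Then there exists $\L\subset X$ such that $|\L\cap X_b|=k_b$ for every $b$, and
\[
\langle Hw,w\rangle\le(t-\Delta)\|w\|^2\qquad\forall w\in l^2(X\setminus\L).
\]
\end{prop}

The proof uses the interlacing and barrier methods of \cite{MSS2}, applied to
principal submatrices as in \cite{Ra}.

\subsection{Auxiliary results}
A real polynomial $p(z_1,\dots,z_n)$ is \emph{stable} if it has no zeros with all
$\operatorname{Im}z_j>0$. A point $z\in\R^n$ is \emph{above the roots} of $p$ if
$p>0$ on $z+[0,\infty)^n$. The following facts are standard, see
\cite[Section 3]{MSS2} and \cite{Wa}.

\begin{theorema}
{\rm(i)} If $H$ is a Hermitian matrix, then $\det(\diag(z)-H)$ is stable.

{\rm(ii)} Each of the following operations takes a stable polynomial to a stable
polynomial or to zero: giving a variable a real value, identifying variables,
and applying $\sum c_j\partial_j$ with all $c_j\ge0$.

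{\rm(iii)} Let $g_1,\dots,g_n$ be real polynomials in one variable, of the same
positive degree and with positive leading coefficients. If all their convex
combinations have only real roots, then for some $i$ the largest root of $g_i$
does not exceed that of $g_1+\dots+g_n$.
\end{theorema}

The next claim is also known, see \cite{MSS4,Ra}. We include a short proof.

\begin{claim}\label{C1}
Let $q$ be a polynomial in one variable, of degree at least $j$, with only real
roots. Let $u$ be above its roots and $q'(u)\le\phi q(u)$, where $\phi>0$. Then
every $v\ge u-j/\phi$ is above the roots of $q^{(j)}$, and
\[
0\le q^{(j+1)}(v)\le\phi\,q^{(j)}(v).
\]
\end{claim}

\begin{proof}
Above the roots $\l_i$ of $q$, the function $q'(s)/q(s)=\sum(s-\l_i)^{-1}$ is
nonnegative and nonincreasing. This settles $j=0$. By induction it remains to
treat $j=1$ and $v=u-1/\phi$. If $\deg q=1$ there is nothing to prove, so let
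$\deg q\ge2$. Decreasing $u$, we may assume that $q'(u)=\phi q(u)$. Then
$v>\l_i$ for all $i$, and the numbers $a_i=(\phi(v-\l_i))^{-1}$ satisfy
$\sum a_i/(1+a_i)=1$. The Cauchy--Schwarz inequality gives
$(\sum a_i)^2\le\sum a_i(1+a_i)$. Hence
\[
\frac{q''(v)}{q(v)}=\phi^2\Big(\big(\sum a_i\big)^2-\sum a_i^2\Big)
\le\phi^2\sum a_i=\phi\,\frac{q'(v)}{q(v)}.\qedhere
\]
\end{proof}

Write $\Phi^p_c=\partial_cp/p$, and let $e_b$ be the coordinate vectors.

\begin{claim}\label{C2}
Let $z$ be above the roots of a stable polynomial $p$, and let $\Delta>0$.
Assume that $\partial_b^kp\not\equiv0$ and $1+\Delta\Phi_b^p(z)\le k$. Then
$z-\Delta e_b$ is above the roots of $\tilde p:=\partial_b^kp$, and
\[
\Phi_c^{\tilde p}(z-\Delta e_b)\le\Phi_c^p(z)\qquad\forall c\ne b .
\]
\end{claim}

\begin{proof}
Take any point $y$ above the roots of $p$ and, for the moment, any two indices
$b,c$. Let $q(s)$ and $r(s)$ be the values of $p$ and $\partial_cp$ at the point
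obtained from $y$ by replacing $y_b$ with $s$. The roots $\l_i$ of $q$ are real
and less than $y_b$. We show that
\begin{equation}\label{pick}
\frac{r(s)}{q(s)}=\gamma_0+\sum_{i\ge1}\frac{\gamma_i}{s-\l_i},
\qquad\text{with all }\gamma_i\ge0 .
\end{equation}
For $b=c$ this is clear, and it shows that $\Phi^p_c\ge0$ above the roots. Let
$b\ne c$ and $\operatorname{Im}s>0$. As a polynomial in the $c$-th variable, $p$
then has no zeros in the upper half-plane, so
$\operatorname{Im}(r(s)/q(s))\le0$. A real rational function with this property
has the form $-\gamma s+\gamma_0+\sum\gamma_i/(s-\l_i)$, where $\gamma\ge0$ and
$\gamma_i\ge0$ for $i\ge1$. Since it is nonnegative for large $s>0$, we get
$\gamma=0$ and $\gamma_0\ge0$.

By \eqref{pick}, each $\Phi^p_c$ is nonnegative and nonincreasing in every
variable above the roots. Now let $b$ be as in the claim. If $\Phi_b^p$ vanished
at a point above the roots, it would vanish on an orthant, and then
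$\partial_bp\equiv0$. So $z$ is above the roots of $\partial_bp$ and, by
repetition, of $\tilde p$.

Put $\phi=(k-1)/\Delta>0$. For every $y\ge z$ we now know that $\deg q\ge k$ and
$q'(y_b)\le\phi q(y_b)$. Claim~\ref{C1} with $j=k$ gives
$q^{(k)}(y_b-\Delta)>0$. This is the first assertion.

Next take $y=z$, $u=z_b$ and $v=u-\Delta$. The polynomials
$q_i(s)=q(s)/(s-\l_i)$ also satisfy $q_i'(u)\le\phi q_i(u)$. Claim~\ref{C1} with
$j=k-1$ gives $0\le q_i^{(k)}(v)\le\phi q_i^{(k-1)}(v)$. Since $k/\phi>\Delta$,
\[
q^{(k)}(v)=(v-\l_i)q_i^{(k)}(v)+kq_i^{(k-1)}(v)\ge(u-\l_i)\,q_i^{(k)}(v).
\]
By \eqref{pick} we have $r=\gamma_0q+\sum\gamma_iq_i$, and so
\[
\frac{r^{(k)}(v)}{q^{(k)}(v)}\le\gamma_0+\sum\frac{\gamma_i}{u-\l_i}
=\frac{r(u)}{q(u)} .
\]
This is the second assertion.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
Assume first that $X$ is finite. We may suppose that $k:=\sum k_b<|X|$. Let
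$F(y)=\det(\diag(y)-H)$, and let $p(z)$ be obtained from $F$ by setting
$y_i=z_b$ for $i\in X_b$. The point $(t,\dots,t)$ is above the roots of $p$, and
at this point $\Phi_b^p=\tr(P_{X_b}(t-H)^{-1})$. Since $p$ contains the monomial
$\prod z_b^{|X_b|}$, the polynomial $\prod\partial_b^{k_b}p$ is not zero.
Applying Claim~\ref{C2} to the blocks one after another, we see that
$(t-\Delta,\dots,t-\Delta)$ is above its roots. So all roots of
\begin{equation}\label{avg}
\Big(\prod_b\mathcal D_b^{k_b}F\Big)(x,\dots,x),\qquad
\mathcal D_b:=\sum_{i\in X_b}\frac{\partial}{\partial y_i},
\end{equation}
are less than $t-\Delta$.

A product of $k$ partial derivatives annihilates $F$ if an index is repeated.
Otherwise it gives, at $(x,\dots,x)$, the characteristic polynomial of the
submatrix of $H$ with these indices deleted, which is monic of degree $|X|-k$.
Expand one factor $\mathcal D_b$ in \eqref{avg}. By Theorem A(ii), the nonzero
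terms of the resulting sum satisfy the assumptions of Theorem A(iii). Hence this
factor can be replaced by a single $\partial/\partial y_i$, $i\in X_b$, so that
the polynomial stays nonzero and its largest root does not increase. After doing
so with each factor in turn, we obtain the required set $\L$.

If $X$ is infinite, exhaust it by finite unions of blocks. By \eqref{block},
compressing $H$ to such a union does not increase the traces in \eqref{cond}.
So each union has a suitable subset. Along a subsequence these subsets stabilize
on every block. The limit set $\L$ satisfies the required inequality for
finitely supported $w$, and hence for all $w$. \qed

\section{Proof of Theorem \ref{T1}}

\subsection{Auxiliary results}
For $S\subset\T$, restriction to $\Z$ maps $PW_S$ isometrically onto the range of
the projection $Q_S$ on $l^2(\Z)$ with entries
\[
Q_S(j,k)=c_{j-k},\qquad c_n=\frac1{2\pi}\int_Se^{in\xi}\,d\xi .
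\]
So for $\L\subset\Z$, inequality \eqref{samp} reads $Q_SP_\L Q_S\ge AQ_S$. For
any two projections $P,Q$ and $0\le A\le1$ we have the usual duality
\begin{equation}\label{dual}
QPQ\ge AQ\iff(1-P)Q(1-P)\le(1-A)(1-P),
\end{equation}
since both sides say that $\|(1-P)Q\|^2\le1-A$.

We shall average diagonals of operators over long intervals, as is customary in
Szeg\H{o} type theorems (see \cite{Be}). Let $\A$ be the set of bounded
operators $X$ on $l^2(\Z)$ for which the Hilbert--Schmidt norm satisfies
\[
\|XP_I-P_IX\|_{HS}^2=o(|I|),\qquad|I|\to\infty,
\]
uniformly over the intervals $I\subset\Z$. This set is closed under sums,
products, adjoints and norm limits. So it is a unital $C^*$-algebra. In
particular, if $X,F\in\A$ and $X_F^{-1}$ exists, then
$X_F^{-1}=F(FXF+1-F)^{-1}F\in\A$. The algebra contains all bounded band
matrices. It also contains every $Q_S$, for which the left side above equals
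$2\sum|c_n|^2\min(|n|,|I|)$.

By a \emph{mean trace} we understand a functional on $\A$ of the form
\[
\tau(X)=\lim_n\frac{\tr(P_{I_n}X)}{|I_n|},
\]
where $I_n$ are intervals, $|I_n|\to\infty$, and the limit is taken along a free
ultrafilter. It is positive, and $\tau(Q_S)=|S|$. Moreover,
$\tau(XY)=\tau(YX)$, because
\[
\tr P_I(XY-YX)=\tr P_IX(1-P_I)YP_I-\tr P_IY(1-P_I)XP_I=o(|I|).
\]

\subsection{Choice of parameters}
Given $0<\alpha<\beta<1$, put
\begin{equation}\label{par}
s=\sqrt{\frac{\alpha(1-\alpha)\beta}{1-\beta}},\qquad t=1-\alpha+s,\qquad
\phi=\frac{s}{t(t-1)} .
\end{equation}
Then $s>\alpha$, so $t>1$. From $t(t-1)=s^2+(1-2\alpha)s-\alpha(1-\alpha)$ we get
\begin{equation}\label{edge}
t-\frac\beta\phi=1-\alpha-\beta+2\alpha\beta+(1-\beta)s
+\frac{\alpha(1-\alpha)\beta}{s}=1-a(\alpha,\beta).
\end{equation}
Note also that for every projection $Q$ and $u>1$,
\begin{equation}\label{res}
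(u-Q)^{-1}=\frac{u-1+Q}{u(u-1)} .
\end{equation}

Let $\alpha=|S|$ and $Q=Q_S$. All diagonal entries of $(t-Q)^{-1}$ equal $\phi$.
Therefore Proposition~\ref{P1}, with long intervals as blocks, already gives the
bound $a(\alpha,\beta)$ at every density larger than $\beta$. To reach $\beta$
itself we must make up for the extra point in each block. We do so by choosing a
small part of $\L$ in advance.

\subsection{A sparse part of $\L$}
Let $\eta>0$ be small, let $\omega$ be irrational, and set
\[
E=\{n\in\Z:\ n\omega\in[0,\eta)+\Z\},\qquad W=P_E(Q-\alpha)P_E .
\]
By equidistribution, $D(E)=\eta$ and $D(E\cap(E+n))=(\eta-\|n\omega\|)_+$, where
$\|\cdot\|$ is the distance to $\Z$. So for every mean trace,
\[
\tau(W)=0,\qquad\tau(W^2)=\sum_{n\ne0}|c_n|^2(\eta-\|n\omega\|)_+ .
\]
The points $\omega\in[0,1]$ with $\|n\omega\|\ge\eta$ for all
$1\le n\le1/(4\eta)$ form a set of measure at least $1/2$. Also,
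$\int_0^1(\eta-\|n\omega\|)_+\,d\omega=\eta^2$ for $n\neq0$. Averaging over this
set, we find an irrational $\omega=\omega(\eta)$ for which
\begin{equation}\label{small}
\tau(W^2)\le2\eta^2\sum_{|n|>1/(4\eta)}|c_n|^2=o(\eta^2),\qquad\eta\to0 .
\end{equation}

Put $h=\eta/\phi$, $u=t-h$ and $s'=s-h=u-1+\alpha$. For small $\eta$ we have
$u>1$. Let
\[
G=(u-Q)^{-1},\qquad R=(u-Q)^{-1}_{1-P_E}.
\]
By \eqref{block}, $R=G-G\,G_{P_E}^{-1}G$. By \eqref{res},
\[
G^2=\frac{(2u-1)G-1}{u(u-1)},\qquad G_{P_E}^{-1}=u(u-1)\,(s'+W)_{P_E}^{-1}.
\]
It follows that
\[
\tau(R)=\frac{s'-\eta(2u-1)}{u(u-1)}+\tau\big((s'+W)_{P_E}^{-1}\big).
\]
On $l^2(E)$ we have $s'+W\ge u-1$. The identity
\[
\frac1{s'+y}=\frac1{s'}-\frac y{s'^2}+\frac{y^2}{s'^2(s'+y)}
\]
and \eqref{small} show that the last trace is $\eta/s'+o(\eta^2)$, uniformly in
$\tau$. Next, from $\phi u(u-1)=s-\eta(2t-1)+\eta h$ we obtain
\begin{gather*}
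s'-\eta(2u-1)=\phi u(u-1)-(1-\eta)h,\\
\phi u(u-1)-(1-\eta)s'=h+\eta(s-2t+1)=-\frac{\alpha(1-\alpha)\eta}{s}.
\end{gather*}
Since $\eta/s'=\phi h/s'$, these identities give
\[
\tau(R)=\phi-\frac{\alpha(1-\alpha)}{\phi ss'u(u-1)}\,\eta^2+o(\eta^2).
\]
So we can fix $\eta<\beta$ and $\phi'<\phi$ such that $\tau(R)<\phi'$ for every
mean trace. By the definition of mean traces, for all sufficiently long
intervals $I$ we then have
\begin{equation}\label{gain}
\tr(P_IR)\le\phi'|I| .
\end{equation}

\subsection{The rest of $\L$}
Split $\Z$ into the intervals $I_b=[bL,(b+1)L)$, where $L\in\N$ is large. We
apply Proposition~\ref{P1} to the compression of $Q$ to $l^2(\Z\setminus E)$,
with $u$ in place of $t$, and with
\[
X_b=I_b\setminus E,\qquad\Delta=\frac{\beta-\eta}{\phi},\qquad
k_b=\lfloor\beta(b+1)L\rfloor-\lfloor\beta bL\rfloor-|E\cap I_b| .
\]
Uniformly in $b$ we have $k_b=(\beta-\eta)L+o(L)$ and
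$|X_b|=(1-\eta)L+o(L)$. By \eqref{gain}, the left side of \eqref{cond} is at most
$1+(\phi'/\phi)(\beta-\eta)L$. So \eqref{cond} holds for large $L$.

Let $\L$ be the union of $E$ and the selected set. It has
$\lfloor\beta(b+1)L\rfloor-\lfloor\beta bL\rfloor$ points in $I_b$, so it has
uniform density $\beta$ and bounded discrepancy. By \eqref{edge}, the compression
of $Q$ to $l^2(\Z\setminus\L)$ is at most
$u-\Delta=t-\beta/\phi=1-a(\alpha,\beta)$. The theorem now follows from
\eqref{dual}. \qed

\section{Proof of Theorem \ref{T2}}

We prove a slightly more general statement, which is needed in Section 5. For
$\Omega\subset\T$ and $M\in\N$, write
$\Omega[M]=\{\xi\in\T:\ M\xi\in\Omega \bmod 2\pi\}$. An operator on $l^2(\Z)$ is
called \emph{$M$-diagonal} if it is block diagonal with respect to the intervals
$[nM,(n+1)M)$, $n\in\Z$.

\begin{prop}\label{P2}
Let $0<\alpha<\beta<1$ and $\eps>0$. There exists a finite union of intervals
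$S\subset\T$, $|S|=\alpha$, with the following property. If $M\in\N$, $P$ is an
$M$-diagonal projection, and $\tau(P)\le\beta$ for some mean trace $\tau$, then
\[
\|Pw\|^2<(a(\alpha,\beta)+\eps)\|w\|^2
\]
for some $w$ in the range of $Q_{S[M]}$.
\end{prop}

Theorem~\ref{T2} is the case $M=1$, $P=P_\L$, with $\tau$ taken along intervals
on which $D^-(\L)$ is approached.

The proof imitates the Schur complement computation of resolvents in random
matrix theory. The role of independence is played by a symmetry of the spectrum:
once a small piece is removed, the rest is invariant under a group of rotations,
and the rotated copies of the piece fill the complement evenly.

\subsection{The spectrum}
Write $\alpha=\sin^2\theta_1$, $\beta=\sin^2\theta_2$ as in Section 1. Fix
$x=\sin^2\theta$, where $\theta_2-\theta_1<\theta<\pi/2-\theta_1$, so that
\[
\kappa:=a(\alpha,\beta)+\eps-x>0 .
\]
The function
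\[
\psi(y):=x+(1-2x)y+2\sqrt{x(1-x)y(1-y)}
\]
satisfies $\psi(\alpha)=\sin^2(\theta_1+\theta)>\beta$.

Let $N$ be large. Since the sum of the reciprocals of the primes diverges, there
is a finite set $\mathcal P$ of primes larger than $N$ such that
\[
\alpha-\frac1N\le\alpha_0:=1-\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)\le\alpha .
\]
We fix $N$ so large that $\alpha_0>0$ and
\begin{equation}\label{contra}
\psi(\alpha_0)>\beta+\delta,\qquad\text{where }
\delta:=\frac{1+1/\kappa}{\alpha_0N}.
\end{equation}
Let $m=\prod_{p\in\mathcal P}p$, and set
\[
S_0=\bigcup_{0\le r<m,\ \gcd(r,m)>1}
\Big[\frac{2\pi r}m,\frac{2\pi(r+1)}m\Big).
\]
Then $|S_0|=\alpha_0$. We take for $S$ any finite union of intervals of measure
$\alpha$ which contains $S_0$.

For nonempty $J\subset\mathcal P$, let $\Omega_J$ be the union of those intervals
above for which $\{p\in\mathcal P:p\mid r\}=J$. These sets form a partition of
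$S_0$. Let $S_J\subset S_0$ be the union of the intervals for which $r$ is
divisible by some $p\in\mathcal P\setminus J$, and put $\alpha_J=|S_J|$. We have
$\alpha_0-\alpha_J\le\sum_{p\in J}1/p$ and $\sum_{J\ni p}|\Omega_J|=1/p$. Hence
\begin{equation}\label{infl}
\sum_J|\Omega_J|(\alpha_0-\alpha_J)\le\sum_{p\in\mathcal P}\frac1{p^2}\le\frac1N .
\end{equation}

Let $m_J=\prod_{p\in J}p$. The rotations of $\T$ by multiples of $2\pi/m_J$
preserve the residues of $r$ modulo the primes outside $J$, and move $r$ through
all residues modulo $m_J$. Therefore:
\begin{equation}\label{sym}
\begin{gathered}
\text{$S_J$ is invariant under these $m_J$ rotations,}\\
\text{and the images of $\Omega_J$ form a partition of $\T\setminus S_J$.}
\end{gathered}
\end{equation}

\subsection{Schur complements}
Let $M,P,\tau$ be as in the proposition. Denote by $Q$, $Q_J$ and $F_J$ the
projections associated with the sets $S_0[M]$, $S_J[M]$ and $\Omega_J[M]$.
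Assume that the conclusion fails. Then the operator $T:=P-x$ satisfies
$QTQ\ge\kappa Q$. So we may define the following elements of $\A$:
\[
Y=T_Q^{-1},\qquad Y_J=T_{Q_J}^{-1},\qquad\Sigma_J=T-TY_JT .
\]
Note that $\Sigma_J$ is self-adjoint and $Q_J\Sigma_J=0$. Put $g=\tau(Y)>0$.

Since $P$ is a projection, $T^2=(1-2x)T+x(1-x)$. Also $\tau(Y_JT)=\alpha_J$.
Hence
\[
\tau(\Sigma_J)=\tau(P)-x-(1-2x)\alpha_J-x(1-x)\tau(Y_J).
\]
By \eqref{block} and the inequality $Y^2\le Y/\kappa$,
\[
g-\tau(Y_J)=\tau\big(Y_{Q-Q_J}^{-1}Y^2\big)
\le\frac1\kappa\,\tau\big(Y_{Q-Q_J}^{-1}Y\big)=\frac{\alpha_0-\alpha_J}\kappa .
\]
Together with \eqref{infl}, this gives
\begin{equation}\label{upper}
\sum_J|\Omega_J|\,\tau(\Sigma_J)\le
\alpha_0\big(\beta+\delta-x-(1-2x)\alpha_0-x(1-x)g\big).
\end{equation}

\subsection{The use of symmetry}
The matrix $Q_{\Omega[M]}$ acts as $Q_\Omega$ on each residue class modulo $M$.
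So if $U_h$ is the multiplication by $e^{ih\lfloor n/M\rfloor}$, then
$U_hQ_{\Omega[M]}U_h^*=Q_{(\Omega+h)[M]}$. Clearly $U_h$ commutes with $P$. If
$h$ is a multiple of $2\pi/m_J$, then by \eqref{sym} it also commutes with $Q_J$,
and hence with $\Sigma_J$. The $m_J$ projections $U_hF_JU_h^*$ add up to
$1-Q_J$. We conclude that
\begin{equation}\label{equi}
\tau(F_J\Sigma_J)=\frac{\tau(\Sigma_J)}{m_J}
=\frac{|\Omega_J|}{1-\alpha_J}\,\tau(\Sigma_J).
\end{equation}

Consider the operator $V=(1-Y_JT)F_J$. Since $F_JY_J=0$ and $Y_JTY_J=Y_J$, it
satisfies
\[
QV=V,\qquad F_JV=F_J,\qquad V^*TV=F_J\Sigma_JF_J .
\]
In particular, $\tau(\Sigma_J)\ge0$. Write $F_J=F_JY^{1/2}\cdot(QTQ)^{1/2}V$. The
Cauchy--Schwarz inequality for $\tau$ and \eqref{equi} yield
\[
|\Omega_J|^2\le\tau(F_JY)\,\tau(V^*TV)
\le\tau(F_JY)\,\frac{|\Omega_J|\,\tau(\Sigma_J)}{1-\alpha_0}.
\]

\subsection{End of the proof}
Take square roots, sum over $J$, and apply the Cauchy--Schwarz inequality once
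more. Since $\sum F_J=Q$, we get
\[
\alpha_0^2(1-\alpha_0)\le g\sum_J|\Omega_J|\,\tau(\Sigma_J).
\]
By \eqref{upper}, it follows that
\[
\beta+\delta\ge x+(1-2x)\alpha_0+x(1-x)g+\frac{\alpha_0(1-\alpha_0)}g
\ge\psi(\alpha_0).
\]
This contradicts \eqref{contra}. \qed

\section{Upper bounds}

\subsection{Bessel sequences}
We turn to the inequality
\begin{equation}\label{bes}
\sum_{\l\in\L}|f(\l)|^2\le B\|f\|^2\qquad\forall f\in PW_S .
\end{equation}
For $S\subset\T$ and $\L\subset\Z$ it holds exactly when $\Z\setminus\L$
satisfies \eqref{samp} with $A=1-B$. So Theorems \ref{T1} and \ref{T2}, with
$\beta=1-\gamma$, give

\begin{coro}
Let $\alpha,\gamma>0$ and $\alpha+\gamma<1$. For every $S\subset\T$ with
$|S|=\alpha$ there exists $\L\subset\Z$ with $D(\L)=\gamma$ which satisfies
\eqref{bes} with
\[
B=\Big(\sqrt{\gamma(1-\alpha)}+\sqrt{\alpha(1-\gamma)}\Big)^2 .
\]
This is false for every smaller $B$, even if one only asks for
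$D^+(\L)\ge\gamma$.
\end{coro}

For $\gamma=\alpha$ the bound is $4\alpha(1-\alpha)$. Thus the best absolute
constant in Theorems 3 and 4 of \cite{NOU1} is $C=4$.

\subsection{Frames}
At the price of an arbitrarily small loss in the sampling bound, one can have
both inequalities at once. The spectrum may now be unbounded.

\begin{theorem}\label{T3}
Fix $d>0$ and $0<\eps<1$. Given a set $S\subset\R$ of finite positive measure,
there exists a uniformly discrete $\L\subset\R$ with $D(\L)=(1+d)|S|$ such that
for all $f\in PW_S$,
\[
(1-\eps)(\sqrt{1+d}-1)^2|S|\,\|f\|^2\le\sum_{\l\in\L}|f(\l)|^2
\le C(d+\eps^{-2})|S|\,\|f\|^2,
\]
where $C$ is an absolute constant. If $S\subset\T$ and $(1+d)|S|<1$, one can take
$\L\subset\Z$.
\end{theorem}

With $\eps=1/2$ and $d\le1$, the ratio of the two bounds is $O(d^{-2})$.
Non-integer sequences cannot improve this order.

\begin{theorem}\label{T4}
Fix $d,\eps>0$. There exists a finite union of intervals $S$ with the following
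property. If $\L\subset\R$ has $D^-(\L)\le(1+d)|S|$ and satisfies \eqref{samp}
and \eqref{bes}, then
\[
A\le\big((\sqrt{1+d}-1)^2+\eps\big)B .
\]
If, in addition, the distances between the points of $\L$ are at least
$\eps/|S|$, then
\[
A\le\big((\sqrt{1+d}-1)^2+\eps\big)|S| .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{T3}}
We start from a nearly tight frame and thin it out. Such frames are provided by
a theorem of Bownik \cite[Theorem 1.7]{Bo} and, in the integer case, by a theorem
of Kyng, Luh and Song \cite{KLS}, of which we state a special case.

\begin{theoremb}
There is an absolute constant $c_0>0$ such that for every $S\subset\R$ of finite
positive measure and $0<\delta<1$, some uniformly discrete sequence satisfies
\eqref{samp} and \eqref{bes} with the bounds $(1\pm\delta)c|S|/\delta^2$, where
$c_0/2\le c\le c_0$.
\end{theoremb}

\begin{theoremc}
Let $v_1,\dots,v_n\in\C^m$ satisfy $\sum v_jv_j^*\le1$ and $\|v_j\|^2\le\alpha$.
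For every $0<\mu<1$ there exists $J\subset\{1,\dots,n\}$ such that
\[
\Big\|\sum_{j\in J}v_jv_j^*-\mu\sum_{j=1}^nv_jv_j^*\Big\|\le4\sqrt{\mu\alpha}.
\]
\end{theoremc}

Put $\rho=(1+d)|S|$ and $\delta^{-2}=C_1(d+\eps^{-2})$, where $C_1$ is a large
absolute constant. Theorem B gives a uniformly discrete $\L_0$ whose bounds
$A_0,B_0$ satisfy
\begin{equation}\label{start}
\rho<A_0,\qquad(1-\eps)B_0\le A_0,\qquad B_0\le C(d+\eps^{-2})|S| .
\end{equation}
If $S\subset\T$ and $\rho<1$, we can have \eqref{start} with $\L_0\subset\Z$.
Indeed, let $\mu=16|S|/\delta^2$. If $\mu\ge1$, take $\L_0=\Z$. Otherwise apply
Theorem C to the columns of $Q_S$ with indices in $[-n,n]$, and pass to a
pointwise limit of the resulting sets along a subsequence. This gives the bounds
$(1\pm\delta)\mu$.

Let $\Pi$ be the projection of $l^2(\L_0)$ onto $\{f|_{\L_0}:f\in PW_S\}$. We
claim that, uniformly over the intervals $I\subset\R$ of length $L\to\infty$,
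\begin{equation}\label{count}
\begin{gathered}
A_0L-o(L)\le|\L_0\cap I|\le B_0L+o(L),\\
\tr(P_{\L_0\cap I}\Pi)=|S|L+o(L).
\end{gathered}
\end{equation}
The argument follows \cite{NO}; see also \cite{BV2}. Let $K_x(y)=K(y-x)$ be the
reproducing kernels of $PW_S$, so that $\|K_x\|^2=|S|$. In the sums below
$\l\in\L_0$. Since $\L_0$ is uniformly discrete,
\begin{multline}\label{leak}
\sum_{\l\in I}\int_{\R\setminus I}|K_\l|^2+\sum_{\l\notin I}\int_I|K_\l|^2\\
\le C(\L_0)\int_\R|K(y)|^2\min(L,1+|y|)\,dy=o(L).
\end{multline}
Hence $\sum_\l\int_I|K_\l|^2=|S|\,|\L_0\cap I|+o(L)$. Applying the frame
inequalities to $K_x$ and integrating over $x\in I$, we get the first line of
\eqref{count}. Next, let $\{g_\l\}$ be the canonical dual frame of $\{K_\l\}$.
Then
\[
\Pi(\l,\l)=\int_\R g_\l\overline{K_\l},\qquad
\sum_\l g_\l(x)\overline{K_\l(x)}=|S|,
\]
and therefore
\[
\tr(P_{\L_0\cap I}\Pi)-|S|L=\sum_{\l\in I}\int_{\R\setminus I}g_\l\overline{K_\l}
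-\sum_{\l\notin I}\int_Ig_\l\overline{K_\l}.
\]
We have $\|g_\l\|^2\le1/A_0$ and $\sum|g_\l(x)|^2\le|S|/A_0$. So both terms are
$o(L)$, by \eqref{leak} and the Cauchy--Schwarz inequality. This proves
\eqref{count}.

Now put $\alpha=|S|/B_0$. By \eqref{strict} we can choose
$\alpha<\beta<\rho/B_0$ so that
$B_0\,a(\alpha,\beta)\ge(\sqrt\rho-\sqrt{|S|})^2$. Define $t,\phi$ by
\eqref{par}. Take a large $L$ with $\rho L\in\N$, and let
$X_b=\L_0\cap[bL,(b+1)L)$. By \eqref{res} and \eqref{count},
\[
\tr\big(P_{X_b}(t-\Pi)^{-1}\big)\le\phi B_0L+o(L).
\]
Since $\beta B_0<\rho<A_0$, condition \eqref{cond} holds for $H=\Pi$,
$\Delta=\beta/\phi$ and $k_b=\rho L$. Proposition~\ref{P1} gives $\L\subset\L_0$
with $D(\L)=\rho$. By \eqref{edge} and \eqref{dual}, for all $f\in PW_S$,
\[
\sum_{\l\in\L}|f(\l)|^2\ge a(\alpha,\beta)\sum_{\l\in\L_0}|f(\l)|^2
\ge\frac{A_0}{B_0}\big(\sqrt\rho-\sqrt{|S|}\big)^2\|f\|^2 .
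\]
The upper bound is inherited from $\L_0$. In view of \eqref{start}, the theorem
is proved. \qed

\subsection{Proof of Theorem \ref{T4}}
Choose a small $\alpha$, then $\beta>(1+d)\alpha$ close to $(1+d)\alpha$, and then
$\eps'>0$, so that $a=a(\alpha,\beta)$ satisfies
\begin{equation}\label{choice}
(1+2\alpha/\eps)(a+2\eps')\le\big((\sqrt{1+d}-1)^2+\eps\big)\alpha .
\end{equation}
Let $S_1$ be the set given by Proposition~\ref{P2} for $\alpha,\beta,\eps'$. Take
a large integer $r$, put $M=r^3$, and set
\[
S=\{\xi\in[0,2\pi+2\pi/M):\ M\xi\in S_1 \bmod 2\pi\}.
\]
Then $S\supset S_1[M]$ and $|S|=\alpha(1+1/M)$. The choice of $r$ below does not
depend on $\L$.

Let $\L$ be as in the theorem, and let $B_0$ be its best upper bound for the
space $PW_{[0,2\pi]}$. Inequality \eqref{bes} is equivalent to
\[
\frac1{2\pi}\int_S\Big|\sum w_\l e^{i\l\xi}\Big|^2d\xi\le B\sum|w_\l|^2,
\]
and this remains true for every translate $S-h$. Averaging over
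$0\le h\le2\pi/M$, we get $B_0\le B/\alpha$. If the distances in $\L$ are at least
$\sigma$, then $B_0\le1+1/\sigma$ by the inequality of Montgomery and Vaughan
\cite{MV}. For $\sigma=\eps/|S|$ this gives $B_0\le1+2\alpha/\eps$. So by
\eqref{choice}, both assertions follow from
\begin{equation}\label{goal}
A\le(a+2\eps')B_0 .
\end{equation}

For $w\in l^2(\Z)$, the function in $PW_{[0,2\pi]}$ with the values $w_j$ on $\Z$
is
\[
f_w(x)=\frac{e^{2\pi ix}-1}{2\pi i}\sum_j\frac{w_j}{x-j}.
\]
Divide the integers of $I_n=[nM,(n+1)M)$ into $r^2$ groups of $r$ consecutive
numbers. Let $V_n$ be the space of vectors $w$ supported in $I_n$ such that
\begin{itemize}
\item[(i)] $w$ vanishes on the first $r$ and the last $r$ groups;
\item[(ii)] the sum of $w_j$ over each group is zero;
\item[(iii)] $f_w$ vanishes on $\L\cap I_n$.
\end{itemize}
These are at most $3r^2+|\L\cap I_n|$ linear conditions. Let $P$ be the
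projection with kernel $\bigoplus V_n$. It is $M$-diagonal, and for a suitable
mean trace
\[
\tau(P)\le D^-(\L)+3/r\le(1+d)\alpha(1+1/M)+3/r\le\beta,
\]
provided $r$ is large.

Let $Pw=0$ and $\l\in\L\cap I_n$. By (iii), the part of $w$ in $I_n$ does not
contribute to $f_w(\l)$. By (i), all other groups on which $w\ne0$ are at distance
at least $r^2$ from $\l$. By (ii), in each of them we may replace $1/(\l-j)$ by
$1/(\l-j)-1/(\l-j_0)$, where $j_0$ is the first element of the group. This gives
\[
|f_w(\l)|\le\sum_{j:\,|\l-j|\ge r^2}\frac{r\,|w_j|}{|\l-j|^2}.
\]
Testing the upper bound $B_0$ on the reproducing kernels, we see that every
interval of length one contains at most $\pi^2B_0/4$ points of $\L$. So the
matrix on the right has row sums at most $C/r$ and column sums at most $CB_0/r$,
with an absolute $C$. By Schur's test,
$\|f_w\|_{l^2(\L)}\le C\sqrt{B_0}\,\|w\|/r$ whenever $Pw=0$.

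Finally, take the vector $w$ given by Proposition~\ref{P2}, with $\|w\|=1$. Then
$f_w\in PW_S$. Writing $w=Pw+(1-P)w$, we obtain
\[
\sqrt A\le\|f_w\|_{l^2(\L)}\le\sqrt{B_0}\,\big(\sqrt{a+\eps'}+C/r\big).
\]
For large $r$ this implies \eqref{goal}. \qed

\section{Additional remarks and open problems}

\subsection{Riesz sequences}
Consider the inequalities
\begin{equation}\label{riesz}
A\sum_{\l\in\Gamma}|w_\l|^2\le
\frac1{2\pi}\int_S\Big|\sum_{\l\in\Gamma}w_\l e^{i\l\xi}\Big|^2d\xi
\le B\sum_{\l\in\Gamma}|w_\l|^2 .
\end{equation}
For measurable $S\subset\T$, Bourgain and Tzafriri \cite{BT} found such a
sequence $\Gamma\subset\Z$ of positive asymptotic density, and Bownik and Londner
\cite{BL} found one with bounded gaps. By \eqref{dual}, the left inequality says
that $A$ is a sampling bound of $\Z\setminus\Gamma$ for $PW_{\T\setminus S}$.
Since $a(1-\alpha,1-\gamma)=a(\gamma,\alpha)$, we obtain the sharp form of these
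results.

\begin{coro}
Let $0<\gamma<\alpha<1$. For every $S\subset\T$ with $|S|=\alpha$ there exists
$\Gamma\subset\Z$ with $D(\Gamma)=\gamma$ which satisfies \eqref{riesz} with
$A=a(\gamma,\alpha)$ and $B=1$. This is false for every larger $A$, even if one
only asks for $D^+(\Gamma)\ge\gamma$.
\end{coro}

In particular, the constant $(1-\sqrt{1-d})^2$ in \cite[Theorem 5]{NOU1}, which
comes from \cite{SS}, is best possible, and that theorem holds for all measurable
sets.

For unbounded spectra, Riesz sequences with $D^-(\Gamma)\ge(1-d)|S|$ were recently
constructed in \cite{BV3}. Our method gives them with uniform density and with
almost the same constant as on the circle.

\begin{theorem}
Fix $0<d,\eps<1$. Given a set $S\subset\R$ of finite positive measure, there
exists $\Gamma\subset\R$ with $D(\Gamma)=(1-d)|S|$ which satisfies \eqref{riesz}
with
\[
A=(1-\eps)(1-\sqrt{1-d})^2|S|,\qquad B=C\eps^{-2}|S|,
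\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Take $\L_0$, $A_0$, $B_0$ and $\Pi$ as in Section 5.3. This time put
$\rho=(1-d)|S|$ and $\alpha=1-|S|/B_0$. By \eqref{strict}, choose
$\alpha<\beta<1-\rho/B_0$ so that
$B_0\,a(\alpha,\beta)\ge(\sqrt{|S|}-\sqrt\rho)^2$. Define $t,\phi,\Delta,L$ and
$X_b$ as before, and let $H=1-\Pi$. By \eqref{res} and \eqref{count},
\[
\tr\big(P_{X_b}(t-H)^{-1}\big)=\phi B_0L-\frac{B_0L-|X_b|}{t-1}+o(L).
\]
We have $\Delta>t-1$ by \eqref{edge}, and $B_0L-|X_b|\ge-o(L)$. So the left side
of \eqref{cond} is at most $|X_b|-(1-\beta)B_0L+o(L)$, and we may take
$k_b=|X_b|-\rho L$. The points not selected by Proposition~\ref{P1} form a
sequence $\Gamma$ of uniform density $\rho$, and
$\langle\Pi w,w\rangle\ge a(\alpha,\beta)\|w\|^2$ on $l^2(\Gamma)$. It remains to
note that the Gram matrix of $\{K_\l\}_{\l\in\L_0}$ lies between $A_0\Pi$ and
$B_0\Pi$.
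\end{proof}

\noindent\textbf{Remark 1.} The argument of Section 4 applies to the set $S_0$
itself. For $m$-periodic sequences it becomes, by \cite[Section 3]{NOU1}, a
statement about the unitary $m\times m$ Fourier matrix. Keep the columns whose
indices are not coprime to $m$. Then, for every choice of at most $\beta m$ rows,
the resulting submatrix maps some unit vector to a vector of squared norm less
than $a(\alpha,\beta)+\eps$.

\subsection{Open problems}
\begin{itemize}
\item[1.] We obtain the sharp lower and upper bounds separately. Given
$S\subset\T$ with $|S|=\alpha$ and $\alpha<\beta<1-\alpha$, is there a single
sequence $\L\subset\Z$ of density $\beta$ with both bounds
\[
\Big(\sqrt{\beta(1-\alpha)}\pm\sqrt{\alpha(1-\beta)}\Big)^2\ ?
\]
Theorem~\ref{T3} gives the right order of the upper bound, but not this constant.

\item[2.] Can the separation assumption be removed from the second part of
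Theorem~\ref{T4}? Our proof does not exclude that clusters of non-integer points
improve the sampling bound, at the expense of the upper bound.
\end{itemize}

\end{document}
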